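\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ee}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\bbb}{\mathbf{B}}
\newcommand{\ub}{\overline{u}}

\title[Linearized Monge-Amp\`ere equations with drift]
{A short proof of the Harnack inequality and H\"older estimates for
linearized Monge-Amp\`ere equations in divergence form with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

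\begin{document}

\begin{abstract}
We give a short proof of Y.~H.~Kim's interior Harnack inequality and H\"older
estimates for linearized Monge-Amp\`ere equations with bounded drifts and a
right-hand side in divergence form. An energy estimate shows that, on small
sections, a solution is close to a solution of the homogeneous equation without
drift. Both results then follow from the Caffarelli-Guti\'errez theorem. We use
no Moser iteration, Sobolev inequality, Green's function or $W^{2,1+\ee}$
estimate. The proof works in every dimension, without Kim's assumptions on the
integrability of the Hessian of the potential and on the divergence of the
drift.
\end{abstract}

\maketitle

\section{Introduction and Statements of the Main Results}

This paper concerns the interior regularity of solutions to
\begin{equation}\label{eqn}
  -\dv(\Phi Du+u\bbb)+\bb\cdot Du=f-\dv\ff .
\end{equation}
The vector fields $\bb$, $\bbb$, $\ff$ are bounded, $f\in L^r$ for some $r>n/2$,
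and
\[
  \Phi=(\Phi^{ij})=(\det D^2\varphi)(D^2\varphi)^{-1},
\]
where $\varphi$ is a $C^3$ convex function on a bounded convex domain
$\Omega\subset\mathbb{R}^n$, $n\geq2$, with
\begin{equation}\label{maeqn}
  0<\lambda\leq\det D^2\varphi\leq\Lambda\quad\text{in }\Omega .
\end{equation}
Condition \eqref{maeqn} does not control the ratio of the eigenvalues of $\Phi$,
and the estimates must be independent of this ratio. The role of balls is played
by the \emph{sections}
\[
  S(x,t):=\{y\in\Omega:\varphi_x(y)<t\},\qquad
  \varphi_x(y):=\varphi(y)-\varphi(x)-D\varphi(x)\cdot(y-x).
\]

\subsection{Linearized Monge-Amp\`ere Equations}
The rows of $\Phi$ have zero divergence, so $\dv(\Phi Dv)=\Phi^{ij}D_{ij}v$.
Caffarelli and Guti\'errez \cite{CG97} proved a Harnack inequality on sections
for the equation $\Phi^{ij}D_{ij}v=0$. Lower order terms in nondivergence form
were treated by Maldonado \cite{Mal} and Le \cite{Le18}. Drifts occur, for
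example, in singular Abreu equations \cite{KLWZ}.

The term $\dv\ff$ comes from the semigeostrophic equations. H\"older estimates
for
\begin{equation}\label{eqndiv}
  \dv(\Phi Du)=\dv\ff
\end{equation}
were obtained by Loeper \cite{Loeper} when $\det D^2\varphi$ is nearly constant,
and by Le \cite{LeSG} under \eqref{maeqn} when $n=2$. In higher dimensions, they
were obtained by Le \cite[Theorem 15.6]{Le24} and Wang \cite{W} under
integrability conditions on $D^2\varphi$ and on $(D^2\varphi)^{1/2}\ff$,
respectively.

Kim \cite{Kim} studied the full equation \eqref{eqn} with $\dv\bbb\leq0$. Let
$\ee^*(n,\lambda,\Lambda)$ be the exponent in the $W^{2,1+\ee}$ estimate
\cite{DPFS,Schmidt} for $\varphi$. Kim proved a Harnack inequality when
$1+\ee^*>n/2$, and a H\"older estimate in terms of $\norm{u}_{L^2}$ when
$1+\ee^*>n(n-1)/2$. Both conditions hold automatically if $n=2$.

\subsection{The Main Results}
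The following hypotheses are in force throughout the paper, in addition to
\eqref{maeqn}.
\begin{itemize}
\item[(H1)] $S(x_0,2h)\Subset\Omega$. We write $S_0:=S(x_0,h)$.
\item[(H2)] $\bb,\bbb,\ff\in L^\infty(S_0;\mathbb{R}^n)$ and $f\in L^r(S_0)$,
where $n/2<r<\infty$. We write
\[
  k:=\norm{\ff}_{L^\infty(S_0)}+\norm{f}_{L^r(S_0)}.
\]
\item[(H3)] $u\in W^{1,2}_{\mathrm{loc}}(S_0)\cap C(S_0)$ is a weak solution of
\eqref{eqn} in $S_0$.
\end{itemize}
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. It is
\emph{structural} if it depends only on
\[
  n,\quad\lambda,\quad\Lambda,\quad r,\quad \norm{\bb}_{L^\infty(S_0)},\quad
  \norm{\bbb}_{L^\infty(S_0)},\quad h,\quad\diam S(x_0,2h).
\]

\begin{theorem}[Harnack inequality]\label{thm:harnack}
There are $\gamma=\gamma(n,\lambda,\Lambda,r)>0$ and a structural constant $C$
such that, if $u\geq0$ in $S_0$, then
\[
  \sup_{S(x_0,t)}u\leq C\Big(\inf_{S(x_0,t)}u+kt^\gamma\Big)
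  \quad\text{for all }0<t\leq h/2 .
\]
\end{theorem}
The proof is in Section \ref{sec:harnack}.

\begin{theorem}[H\"older estimate with $L^p$ norm]\label{thm:holder}
Let $0<p<\infty$. For all $x,y\in S(x_0,h/2)$,
\[
  |u(x)-u(y)|\leq C\big(\norm{u}_{L^p(S_0)}+k\big)|x-y|^\gamma ,
\]
where $\gamma=\gamma(n,\lambda,\Lambda,r)>0$, and $C$ depends only on $p$ and
the structural quantities.
\end{theorem}
The proof is in Section \ref{sec:holder}.

\begin{remark}
The $W^{2,n}$ solutions considered in \cite{Kim} satisfy (H3). Thus
Theorem \ref{thm:harnack} contains \cite[Theorem 1.1]{Kim}, and
Theorem \ref{thm:holder} with $h=2h_0$ and $p=2$ contains
\cite[Theorem 1.3]{Kim}. We assume nothing about $\ee^*$, which answers the
question in \cite[Remark 1.4]{Kim}. We also drop the assumptions
$\dv\bbb\leq0$ and $\bb,\bbb,\ff\in W^{1,n}_{\mathrm{loc}}$, and no constant
depends on $\dv\bbb$.
\end{remark}

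\begin{remark}
Two details of the statements in \cite{Kim} need adjusting, already for
$\varphi=|x|^2/2$ and $\bb=\bbb=\ff=0$. First, $r$ is not listed there among the
parameters of the H\"older exponent. It must be: the functions $u=\chi(x/\ee)$,
with $\chi$ a fixed bump function and $f=-\Delta u$, force $\gamma\leq2-n/r$.
Second, in \cite[Corollary 1.2]{Kim} the $L^\infty$ norm of $u$ has to be taken
on a larger section than the H\"older seminorm, as the harmonic polynomials
$\operatorname{Re}(x_1+ix_2)^m$ show. In that form, the corollary follows from
Theorem \ref{thm:holder}.
\end{remark}

\subsection{Related Results for Equations in Divergence Form}
Cui, Wang and Zhou \cite{CWZ} treated measure data, including $\dv\ff$ when it
has a sign. They used Poisson modification and Campanato estimates on sections,
together with the Monge-Amp\`ere Sobolev and Poincar\'e inequalities. Gu and Le
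\cite{GL} gave another approach, based on the Green's function.

The closest work to ours is that of Cui, Gu, Le, Wang and Zhou \cite{CGLWZ}, who
were the first to remove the condition on the Hessian for \eqref{eqndiv} when
$n\geq 3$. Their Theorem 1.1 is the case $\bb=\bbb=0$, $f=0$, $p>1$ of
Theorem \ref{thm:holder}. They prove an $L^1$ bound for the gradient of the
Green's function by summing over its level bands, which they locate using the
Green's function estimates of \cite[Chapter 14]{Le24}. Their argument uses the
pointwise inequality \eqref{phiineq} below and the fact that $\Delta\varphi$ has
small mass on small sections. Our proof rests on the same two facts. The paper
\cite{CGLWZ} also contains global estimates and estimates for $\ff\in L^q$,
which we do not consider.

\subsection{Methods of the proofs}
The proofs in \cite{Kim,CGLWZ} go through an $L^\infty$ estimate, valid up to
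the boundary of a section, for solutions with zero boundary values. In
\cite{Kim}, this takes a Moser iteration and a logarithmic estimate, based on
the Monge-Amp\`ere Sobolev inequality and the $W^{2,1+\ee}$ estimate. The
Harnack inequality with drift from \cite{Le18} and a second Moser iteration are
then applied. In \cite{CGLWZ}, it takes the theory of the Green's function.

We bypass this $L^\infty$ estimate. On a section of small height $t$, let $v$
solve $\dv(\Phi Dv)=0$ with the boundary values of $u$. Integration by parts
shows that the \emph{mean} of $|u-v|$ is at most a positive power of $t$ times
$\sup|u|+k$ (Lemma \ref{lem:mean}). Since we allow $\sup|u|$ on the right, only
the integrals of $\Delta\varphi$ and $|f|$ enter, and the drifts can be treated
as data. A telescoping sum turns this into an interior pointwise bound
(Proposition \ref{prop:comp}). The term $\sup|u|$ has a small coefficient and is
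absorbed at the end. For the Harnack inequality, this is done by induction on
the height of the section.

Besides textbook facts, we quote only the Caffarelli-Guti\'errez theorem and
three standard properties of sections. None of these results involves a drift or
a right-hand side. Several of the devices we use are classical. Comparison in
energy with a homogeneous solution is Campanato's method \cite{Cam}. Summing the
differences of such solutions over dyadic scales is as in X.-J.~Wang's proof of
the Schauder estimates \cite{XJW}. Step 3 of Lemma \ref{lem:mean} is Barta's
eigenvalue bound \cite{Barta}, proved by Picone's identity. The absorption in
Lemma \ref{lem:sup} is standard; see \cite[Chapter 4]{HL}.

Section \ref{sec:prelim} collects the background. The comparison estimates are
in Section \ref{sec:comp}, and Theorem \ref{thm:harnack} is deduced from them in
Section \ref{sec:harnack}. Sections \ref{sec:interior} and \ref{sec:holder},
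which do not depend on Section \ref{sec:harnack}, give the local bound for $u$
and Theorem \ref{thm:holder}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Unless we say otherwise, $C$ and $c$ are positive structural constants that may
change from line to line. We write $B_\rho(x)$ for a Euclidean ball, $|E|$ for
the Lebesgue measure of $E$, and $\osc_E g=\sup_Eg-\inf_Eg$. For
$\xi\in\mathbb{R}^n$, let $|\xi|_\Phi:=(\Phi\xi\cdot\xi)^{1/2}$. Every
eigenvalue of $D^2\varphi$ lies in $(0,\Delta\varphi]$, so
\begin{equation}\label{phiineq}
  |\xi|\leq(\Delta\varphi/\lambda)^{1/2}\,|\xi|_\Phi .
\end{equation}

A section $S(x,t)\Subset\Omega$ is a convex domain with $C^3$ boundary, on which
$\varphi_x=t$. The following three facts can be found in \cite[Chapter 5]{Le24}.
Part (ii) is due to Guti\'errez and Huang \cite{GH} (see
\cite[Theorem 5.30]{Le24}), and part (iii) is due to Caffarelli \cite{Caf}.

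\begin{theorem}[Geometry of sections]\label{thm:sections}
There are universal constants $c,C>0$, $c_0,\alpha\in(0,1]$ and $p_1\geq1$ with
the following properties.
\begin{enumerate}
\item[(i)] If $S(x,t)\Subset\Omega$, then $ct^{n/2}\leq|S(x,t)|\leq Ct^{n/2}$.
\item[(ii)] If $S(x,2t)\Subset\Omega$, $0<a<a'\leq1$ and $y\in S(x,at)$, then
\[
  S\big(y,c_0(a'-a)^{p_1}t\big)\subset S(x,a't).
\]
\item[(iii)] If $S(x,2t)\Subset\Omega$ and $B_1(0)\subset S(x,2t)\subset B_n(0)$,
then $|D\varphi(y)-D\varphi(z)|\leq C|y-z|^\alpha$ for all $y,z\in S(x,t)$.
\end{enumerate}
\end{theorem}

We use (i) without further mention. With $\theta:=c_04^{-p_1}\leq1/4$, part (ii)
gives
\begin{equation}\label{incl}
  S(y,\theta t)\subset S(x,3t/4)
  \quad\text{if }S(x,2t)\Subset\Omega\text{ and }y\in S(x,t/2).
\end{equation}

By John's lemma, some affine map $Ty=Ay+z_0$ satisfies
$B_1(0)\subset T^{-1}S(x_0,2h)\subset B_n(0)$. Here
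$\norm{A}\leq\diam S(x_0,2h)$ and $|\det A|$ is comparable to $h^{n/2}$, so
$\norm{A^{-1}}\leq\norm{A}^{n-1}/|\det A|\leq C$. Applying (iii) to
$|\det A|^{-2/n}\varphi\circ T$, we get
\begin{equation}\label{c1a}
  |D\varphi(y)-D\varphi(z)|\leq C|y-z|^\alpha\quad\text{for }y,z\in S_0 .
\end{equation}
Hence $\varphi_x(y)\leq C|y-x|^{1+\alpha}$ for $x,y\in S_0$, and there is a
structural $c_1>0$ such that
\begin{equation}\label{ball}
  B_{c_1t^{1/(1+\alpha)}}(x)\subset S(x,t)\quad\text{if }S(x,t)\Subset S_0 .
\end{equation}

\begin{theorem}[Caffarelli-Guti\'errez \cite{CG97}; see
{\cite[Theorem 12.4]{Le24}}]\label{thm:CG}
There is a universal $C_0\geq2$ with the following property. If
$S(x,2t)\Subset\Omega$ and $v\in C^2(S(x,t))$ is a nonnegative solution of
$\Phi^{ij}D_{ij}v=0$, then
\[
  \sup_{S(x,t/2)}v\leq C_0\inf_{S(x,t/2)}v .
\]
\end{theorem}

Define $\beta\in(0,1]$ by $2^{-\beta}=1-1/C_0$. If $v$ is a bounded solution of
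any sign, we apply the theorem to $v-\inf v$ and iterate to get
\begin{equation}\label{CGosc}
  \osc_{S(x,\tau t)}v\leq2\tau^\beta\osc_{S(x,t)}v\quad\text{for }0<\tau\leq1 .
\end{equation}
The exponents in the rest of the paper are
\begin{equation}\label{exponents}
  \sigma:=\min\Big\{\frac{\alpha}{1+\alpha},\,1-\frac{n}{2r}\Big\},
  \qquad\gamma:=\frac{\beta\sigma}{8n}.
\end{equation}

Hypothesis (H3) means that
\begin{equation}\label{weak}
  \int\Phi Du\cdot D\zeta=\int(\ff-u\bbb)\cdot D\zeta+\int(f-\bb\cdot Du)\zeta
\end{equation}
for all $\zeta\in C_c^\infty(S_0)$. By mollification, \eqref{weak} holds for all
bounded $\zeta\in W^{1,2}(S_0)$ with compact support.

\begin{definition}[Replacement]
The \emph{replacement} of $u$ in a section $S\Subset S_0$ is the weak solution
$v$ of $\dv(\Phi Dv)=0$ in $S$ with $u-v\in W_0^{1,2}(S)$.
\end{definition}

The matrix $\Phi$ is $C^1$ and positive definite on $\overline S$. Therefore $v$
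exists, satisfies $\inf_Su\leq v\leq\sup_Su$, and is a $C^2$ solution of
$\Phi^{ij}D_{ij}v=0$ in $S$; see \cite[Theorems 8.1, 8.3, 8.8 and 9.19]{GT}. No
ellipticity constant enters these statements.

\section{Comparison Estimates}\label{sec:comp}

The aim of this section is to show that $u$ is close to its replacement in a
small section. We estimate the data in Lemma \ref{lem:mass}, prove closeness in
the mean in Lemma \ref{lem:mean}, and pass to a pointwise bound in
Proposition \ref{prop:comp}.

The first lemma is known. Its proof is the perimeter bound of
\cite[Lemma 4.4]{CWZ}, and a sharper estimate for $\Delta\varphi$ appears in
\cite{CGLWZ}.

\begin{lemma}\label{lem:mass}
If $S=S(x,t)\Subset S_0$ and $t\leq1$, then
\[
  \int_S\Delta\varphi\leq Ct^{\sigma-1}|S|
  \quad\text{and}\quad
  \int_S|f|\leq Ckt^{\sigma-1}|S| .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the outer unit normal of $S$, and let $\rho=c_1t^{1/(1+\alpha)}$.
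For $y\in\partial S$, we have $|D\varphi_x(y)|\leq C$ by \eqref{c1a}, and
$(y-x)\cdot\nu\geq\rho$ by \eqref{ball} and convexity. The divergence theorem
gives
\[
  \int_S\Delta\varphi=\int_{\partial S}D\varphi_x\cdot\nu
  \leq\frac C\rho\int_{\partial S}(y-x)\cdot\nu=\frac{Cn}{\rho}|S| .
\]
Also, $\int_S|f|\leq k|S|^{1-1/r}\leq Ckt^{-n/(2r)}|S|$. Both $1/(1+\alpha)$ and
$n/(2r)$ are at most $1-\sigma$, and the lemma follows.
\end{proof}

\begin{lemma}[Comparison in the mean]\label{lem:mean}
Let $S(x,2t)\Subset S_0$ with $t\leq1/2$. Suppose that $|u|\leq1$ in $S(x,2t)$
and $k\leq1$. Then the replacement $v$ of $u$ in $S=S(x,t)$ satisfies
\[
  \int_S|u-v|\leq Ct^{\sigma/4}|S| .
\]
\end{lemma}

\begin{proof}
Let $S'=S(x,2t)$. By \eqref{weak}, every bounded $\zeta\in W^{1,2}_0(S')$
satisfies
\begin{equation}\label{test}
  \int_{S'}\Phi Du\cdot D\zeta
  \leq C\int_{S'}\big(|D\zeta|+|\zeta||Du|+|\zeta||f|\big).
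\end{equation}
We use the cutoff function $\eta:=1-\varphi_x/(2t)$. It vanishes on
$\partial S'$, satisfies $0\leq\eta\leq1$ in $S'$ and $\eta\geq1/2$ in $S$, and
solves
\begin{equation}\label{etaeq}
  -\dv(\Phi D\eta)=\frac{n\det D^2\varphi}{2t}.
\end{equation}
Testing \eqref{etaeq} with $\eta$ gives $\int_{S'}|D\eta|_\Phi^2\leq C|S|/t$.

\emph{Step 1: the energy of $u$.} Take $\zeta=\eta^2u$ in \eqref{test}. Using
\eqref{phiineq} and Young's inequality, we find
\begin{align*}
  \int_{S'}\eta^2|Du|_\Phi^2
  &\leq2\int_{S'}\eta|Du|_\Phi|D\eta|_\Phi
   +C\int_{S'}\big(\eta|Du|+|D\eta|+|f|\big)\\
  &\leq\frac12\int_{S'}\eta^2|Du|_\Phi^2
   +C\int_{S'}\big(|D\eta|_\Phi^2+\Delta\varphi+|f|\big).
\end{align*}
By Lemma \ref{lem:mass} on $S'$, it follows that
\begin{equation}\label{cacc}
  \int_S|Du|_\Phi^2\leq C|S|/t .
\end{equation}

\emph{Step 2: the energy of $w:=u-v$.} We have $w\in W_0^{1,2}(S)$ and
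$|w|\leq2$. The equation for $v$ gives $\int_S|Dw|_\Phi^2=\int_S\Phi Du\cdot Dw$,
and in particular $\int_S|Dw|_\Phi^2\leq\int_S|Du|_\Phi^2$. Take $\zeta=w$,
extended by zero, in \eqref{test}. By \eqref{phiineq}, \eqref{cacc} and
Lemma \ref{lem:mass},
\begin{align*}
  \int_S|Dw|_\Phi^2
  &\leq C\int_S\big(|Dw|+|Du|+|f|\big)\\
  &\leq C\Big(\int_S\Delta\varphi\Big)^{1/2}\Big(\int_S|Du|_\Phi^2\Big)^{1/2}
   +C\int_S|f|\ \leq\ Ct^{\sigma/2-1}|S| .
\end{align*}

\emph{Step 3: the size of $w$.} Testing \eqref{etaeq} with
$w^2/\eta\in W_0^{1,2}(S)$ gives
\[
  \frac{n\lambda}{2t}\int_Sw^2
  \leq\int_S\Phi D\eta\cdot D\Big(\frac{w^2}{\eta}\Big)
  =\int_S\Big(|Dw|_\Phi^2-\Big|Dw-\frac w\eta D\eta\Big|_\Phi^2\Big)
  \leq\int_S|Dw|_\Phi^2 .
\]
Thus $\int_Sw^2\leq Ct^{\sigma/2}|S|$, and we conclude by the Cauchy-Schwarz
inequality.
\end{proof}

\begin{proposition}[Pointwise comparison]\label{prop:comp}
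Let $S(x,2t)\Subset S_0$ with $t\leq1/2$, and let $v$ be the replacement of $u$
in $S(x,t)$. Then
\[
  \sup_{S(x,t/2)}|u-v|\leq Ct^{2\gamma}\Big(\sup_{S(x,2t)}|u|+k\Big).
\]
\end{proposition}

\begin{proof}
Dividing $u$, $\ff$ and $f$ by a constant, we may assume that
$\sup_{S(x,2t)}|u|+k=1$. Fix $y\in S(x,t/2)$ and set
\[
  E_0:=S(x,t),\qquad t_j:=2^{-j}\theta t,\quad E_j:=S(y,t_j)\quad(j\geq1).
\]
By \eqref{incl}, $S(y,2t_j)\subset E_0$ for $j\geq1$. So the sections $E_j$
decrease, and Lemma \ref{lem:mean} applies to each of them. Let $v_j$ be the
replacement of $u$ in $E_j$. Then $v_0=v$, and
$|v_j(y)-u(y)|\leq\osc_{E_j}u\to0$, because $u$ is continuous and $\varphi$ is
strictly convex.

For $j\geq1$, the function $z_j:=v_{j-1}-v_j$ satisfies $\Phi^{il}D_{il}z_j=0$
and $|z_j|\leq2$ in $E_j$. The heights of $E_{j-1}$ and $E_j$ have ratio at most
$2/\theta$, so Lemma \ref{lem:mean} gives
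\[
  \int_{E_j}|z_j|\leq\int_{E_{j-1}}|u-v_{j-1}|+\int_{E_j}|u-v_j|
  \leq Ct_j^{n/2+\sigma/4}.
\]
By \eqref{CGosc}, for every $\tau\in(0,1]$,
\[
  |z_j(y)|\leq\osc_{S(y,\tau t_j)}z_j+\frac1{|S(y,\tau t_j)|}\int_{E_j}|z_j|
  \leq8\tau^\beta+C\tau^{-n/2}t_j^{\sigma/4}.
\]
With $\tau=t_j^{\sigma/(4n)}$, the right-hand side equals
$8t_j^{2\gamma}+Ct_j^{\sigma/8}$. Since $2\gamma\leq\sigma/8$, we obtain
\[
  |v(y)-u(y)|\leq\sum_{j\geq1}|z_j(y)|\leq C\sum_{j\geq1}t_j^{2\gamma}
  \leq Ct^{2\gamma}.\qedhere
\]
\end{proof}

\section{Harnack Inequality}\label{sec:harnack}

Proposition \ref{prop:comp} and Theorem \ref{thm:CG} give the Harnack inequality
up to a small multiple of the supremum of $u$ over a larger section. We control
this supremum by the Harnack inequality at smaller heights. The chaining lemma
needed for this uses only convexity.

\begin{lemma}\label{lem:chain}
Let $S(x,t)\subset S_0$, let $m\geq1$ be an integer, and let $g$ be a positive
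function on $S_0$. Suppose that for every $y\in S(x,t)$ we have
$S(y,t/m)\subset S_0$ and $\sup_{S(y,t/m)}g\leq H\inf_{S(y,t/m)}g$. Then
\[
  \sup_{S(x,t)}g\leq H^{2m}\inf_{S(x,t)}g .
\]
\end{lemma}

\begin{proof}
Let $z\in S(x,t)$. Along the segment from $x$ to $z$, the function $\varphi_x$
increases from $0$ to $\varphi_x(z)<t$. Choose consecutive points
$y_0=x,y_1,\dots,y_m=z$ on this segment with $\varphi_x(y_i)=i\varphi_x(z)/m$.
Since $D\varphi_x(y_i)\cdot(y_{i+1}-y_i)\geq0$,
\[
  \varphi_{y_i}(y_{i+1})
  =\varphi_x(y_{i+1})-\varphi_x(y_i)-D\varphi_x(y_i)\cdot(y_{i+1}-y_i)<t/m .
\]
Thus $y_{i+1}\in S(y_i,t/m)$ for each $i$, and so
$H^{-m}g(x)\leq g(z)\leq H^mg(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Fix $t\leq h/2$ and $\ee>0$. Set $\ub:=u+kt^\gamma+\ee$ and $K:=S(x_0,3h/4)$.

\emph{Step 1: an inequality with an error term.} Let $S(x,4s)\subset K$ and
$s\leq\min\{t,1/4\}$. The replacement $v$ of $u$ in $S(x,2s)$ is nonnegative.
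By Proposition \ref{prop:comp},
\[
  \sup_{S(x,s)}|u-v|\leq Cs^{2\gamma}\Big(\sup_{S(x,4s)}u+k\Big)
  \leq Cs^\gamma\sup_{S(x,4s)}\ub .
\]
Applying Theorem \ref{thm:CG} to $v+kt^\gamma+\ee$, we deduce that
\begin{equation}\label{almost}
  \sup_{S(x,s)}\ub\leq C_0\inf_{S(x,s)}\ub+C_1s^\gamma\sup_{S(x,4s)}\ub
\end{equation}
with a structural constant $C_1$.

\emph{Step 2: induction on the height.} Let $m:=\lceil8/\theta\rceil$, and fix a
structural $s_1\in(0,1/4]$ with $C_1s_1^\gamma(2C_0)^{2m}\leq C_0$. Call a pair
$(x,s)$ \emph{admissible} if $0<s\leq\min\{t,s_1\}$ and $S(x,16s)\subset K$. We
claim that every admissible pair satisfies
\begin{equation}\label{claim}
  \sup_{S(x,s)}\ub\leq2C_0\inf_{S(x,s)}\ub .
\end{equation}

On the compact convex set $\overline K$, the matrix $D^2\varphi$ is positive
definite. Hence the diameters of the sections of height $s$ contained in $K$
tend to zero uniformly as $s\to0$. As $\ub$ is positive and continuous on
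$\overline K$, there is $s_*>0$ such that \eqref{claim} holds for all admissible
pairs with $s\leq s_*$. This number depends on $\ub$ and $\varphi$, but it only
serves to start the induction.

Suppose that \eqref{claim} holds for admissible pairs of height at most
$2^js_*$, and let $(x,s)$ be admissible with $s\leq2^{j+1}s_*$. For each
$y\in S(x,4s)$, \eqref{incl} gives $S(y,8\theta s)\subset S(x,6s)\subset K$.
Since $4s/m\leq\theta s/2\leq s/2$, the pair $(y,4s/m)$ is admissible and is
covered by the induction hypothesis. Lemma \ref{lem:chain} now yields
\[
  \sup_{S(x,4s)}\ub\leq(2C_0)^{2m}\inf_{S(x,4s)}\ub
  \leq(2C_0)^{2m}\inf_{S(x,s)}\ub .
\]
Inserting this in \eqref{almost} gives \eqref{claim}, by the choice of $s_1$.
The claim is proved.

\emph{Step 3: conclusion.} Let $N:=\lceil\max\{16/\theta,h/s_1\}\rceil$. For
each $y\in S(x_0,t)$, we have $S(y,\theta h)\subset K$ by \eqref{incl}, so
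$(y,t/N)$ is admissible. By \eqref{claim} and Lemma \ref{lem:chain},
\[
  \sup_{S(x_0,t)}u\leq(2C_0)^{2N}\Big(\inf_{S(x_0,t)}u+kt^\gamma+\ee\Big).
\]
The integer $N$ is structural. Letting $\ee\to0$ proves the theorem.
\end{proof}

\section{Interior Estimates}\label{sec:interior}

From now on, $u$ may change sign. We read off an oscillation estimate from
Proposition \ref{prop:comp}, and use it to bound $u$ by its $L^p$ norm.

\begin{lemma}[Oscillation estimate]\label{lem:osc}
There is a structural $C_2$ such that, if $S(x,2t)\Subset S_0$ and $t\leq1/2$,
then
\[
  \osc_{S(x,t^2)}u\leq C_2t^{2\gamma}\Big(\sup_{S(x,2t)}|u|+k\Big).
\]
\end{lemma}

\begin{proof}
Let $v$ be the replacement of $u$ in $S(x,t)$. Since $t^2\leq t/2$, estimate
\eqref{CGosc} with $\tau=t$ gives
\[
  \osc_{S(x,t^2)}u\leq2\sup_{S(x,t/2)}|u-v|+4t^\beta\sup_{S(x,t)}|u| .
\]
Now apply Proposition \ref{prop:comp}, and note that $\beta\geq2\gamma$.
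\end{proof}

\begin{lemma}[Local bound]\label{lem:sup}
For $0<p<\infty$,
\[
  \sup_{S(x_0,3h/4)}|u|\leq C\big(\norm{u}_{L^p(S_0)}+k\big),
\]
where $C$ depends only on $p$ and the structural quantities.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $p$. Let $q:=np_1/p$, and fix a constant
$\kappa\in(0,1/2]$ with $2\kappa\leq c_016^{-p_1}h$ and
$C_2\kappa^{2\gamma}\leq2^{-q-1}$. For $j\geq0$, set
\[
  a_j:=\frac{7-2^{-j}}8,\qquad t_j:=\kappa2^{-jp_1},\qquad
  M_j:=\sup_{S(x_0,a_jh)}|u|+k .
\]
If $x\in S(x_0,a_jh)$, then $S(x,2t_j)\subset S(x_0,a_{j+1}h)$ by
Theorem \ref{thm:sections}(ii). Lemma \ref{lem:osc} and the bound
$|S(x,t_j^2)|\geq ct_j^n$ give
\[
  |u(x)|\leq\osc_{S(x,t_j^2)}u+\inf_{S(x,t_j^2)}|u|
  \leq2^{-q-1}M_{j+1}+C2^{jq}\norm{u}_{L^p(S_0)} .
\]
Therefore
\[
  2^{-jq}M_j\leq\tfrac12\,2^{-(j+1)q}M_{j+1}+C\big(\norm{u}_{L^p(S_0)}+k\big).
\]
The number $Q:=\sup_j2^{-jq}M_j$ is finite, because $u$ is bounded on
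$S(x_0,7h/8)$. Taking the supremum over $j$, we get
$M_0\leq Q\leq2C(\norm{u}_{L^p(S_0)}+k)$.
\end{proof}

\section{Interior H\"older Estimates}\label{sec:holder}

It remains to express Lemma \ref{lem:osc} in terms of the Euclidean distance.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $M:=\sup_{S(x_0,3h/4)}|u|+k$ and $t_0:=\frac12\min\{1,\theta h\}$. Given
distinct points $x,y\in S(x_0,h/2)$, set $t:=(2|x-y|/c_1)^{1/2}$.

If $t\leq t_0$, then $S(x,2t)\subset S(x_0,3h/4)$ by \eqref{incl}, and
$y\in B_{c_1t^2}(x)\subset S(x,t^2)$ by \eqref{ball}. Lemma \ref{lem:osc} then
gives $|u(x)-u(y)|\leq C_2t^{2\gamma}M$. If $t>t_0$, then
$|u(x)-u(y)|\leq2M\leq2(t/t_0)^{2\gamma}M$. In both cases,
\[
  |u(x)-u(y)|\leq CM|x-y|^\gamma .
\]
The theorem follows by bounding $M$ with Lemma \ref{lem:sup}.
\end{proof}

\end{document}
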